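\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools,array}
\usepackage[noadjust]{cite}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\set{\{}{\}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eqdef}{\triangleq}

\begin{document}

\title{A Characterization of the Graphs Induced by Long Gray Codes}
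\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The graph induced by a binary Gray code joins two bit positions whenever one is flipped right after the other. Slater asked which graphs are induced by complete Gray codes. We answer this question for all sufficiently large lengths. A connected graph is induced by a complete cyclic code unless it is a double broom of diameter $3$ or $5$, or a star with one added edge. It is induced by a complete non-cyclic code unless it is such a double broom with at least two leaves at each end. We also prove that none of the excluded graphs is induced.
\end{abstract}

\section{Introduction}

\IEEEPARstart{G}{ray} codes~\cite{Gra53} list the binary words of length $n$ so that each word is obtained from the previous one by flipping one bit. Applications in communication, storage and position sensing often restrict the order in which the bits may be flipped, and a large literature asks which restrictions still allow all $2^n$ words to be listed. The surveys~\cite{Sav97,Mut22} describe many such problems.

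A basic restriction is to specify which pairs of positions may be flipped consecutively. The pairs that occur in a code form its \emph{induced graph}. For example, the skew-tolerant codes of Wilson and Blaum~\cite{WilBla06}, which were designed for misaligned reading heads, are those whose induced graph is a path. If the induced graph has bounded degree, the code can be stored with a constant number of bits per codeword. A similar locality restriction arises when a code is generated by a tape machine with constant delay~\cite{Ama26}.

The subject goes back to Slater~\cite{Sla79,Sla89}, who asked which graphs are induced by complete Gray codes, and conjectured that paths on seven or more vertices are not. Published answers concern particular families of graphs, each with its own construction~\cite{BulRus96,WilErn02,SupVan08,DimDvoGreSkr09,Sup17}. Among the most recent, Sac Himelfarb and Schwartz~\cite{SacSch24} constructed complete codes in which consecutive flips are at most two positions apart, as well as skew-tolerant codes containing a constant fraction of all words.

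The main result of this paper answers Slater's general question for all sufficiently large $n$. Every connected graph on $n$ vertices is induced by a complete cyclic Gray code, with exactly three families of exceptions: double brooms of diameter $3$, double brooms of diameter $5$, and the star with one added edge. We obtain a similar characterization for non-cyclic codes. Each exception has both a leaf and a vertex of degree at least $n/2-1$. Thus all large $2$-connected graphs are induced, and so are all large connected graphs of bounded degree. The latter include grids, cycles and, contrary to Slater's conjecture, paths. The proofs use no computer search, but the threshold on $n$ that they give is enormous.

The paper is organized as follows. Section~\ref{sec:prelim} gives the definitions and states the main theorem. Section~\ref{sec:neg} shows that the exceptional graphs are not induced. Section~\ref{sec:long} constructs codes for graphs with a long induced path. Section~\ref{sec:short} treats the remaining graphs and completes the proof. We close with open questions in Section~\ref{sec:conc}.

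\section{Preliminaries}
\label{sec:prelim}

Let $V$ be a set of $n$ positions. For $B\subseteq V$, we denote by $Q_B$ the space of binary vectors, or \emph{words}, supported on $B$. A \emph{$B$-cube} is a translate of $Q_B$, and it is a \emph{square} if $\abs{B}=2$. We write $\bfx[p]$ for an entry of $\bfx$, $\bfx[B]$ for its restriction to $B$, and $\bfe_p$ for a unit vector. We view $Q_V$ as a graph in which $\bfx$ and $\bfx+\bfe_p$ are joined by a \emph{$p$-edge}.

Paths and cycles never repeat words. Their \emph{transition sequence} lists the positions flipped along them. We write $\bfx:\tau$ for the path that starts at $\bfx$ and has transition sequence $\tau$, and $\overleftarrow{\tau}$ for the reverse of $\tau$. A word on a path or cycle \emph{uses} $p$ if one of its edges there is a $p$-edge. It \emph{realizes} the pair $pq$ if it uses both $p$ and $q$.

\begin{definition}
A \emph{complete cyclic Gray code} is a Hamilton cycle of $Q_V$, and a \emph{complete non-cyclic Gray code} is a Hamilton path of $Q_V$. The graph \emph{induced} by the code has vertex set $V$, and its edges are the realized pairs.
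\end{definition}

Given a graph $G$ on $V$, a path or cycle in $Q_V$ is \emph{valid} if it realizes only edges of $G$. Valid codes are also called compatible with $G$. A complete code flips every position, so its induced graph is connected. In particular, if $G$ is a tree, every valid complete code induces $G$.

\begin{definition}
A \emph{short double broom} is a tree obtained from a path on two or four vertices, its \emph{spine}, by attaching at least one leaf to each end. Its diameter is $3$ or $5$, respectively. We denote by $S_n^+$ the star on $n$ vertices with one added edge.
\end{definition}

We can now state our result.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that the following hold for every connected graph $G$ on $n\geq n_0$ vertices.
\begin{enumerate}
\item $G$ is induced by a complete cyclic Gray code if and only if it is neither a short double broom nor $S_n^+$.
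\item $G$ is induced by a complete non-cyclic Gray code if and only if it is not a short double broom with at least two leaves at each end.
\end{enumerate}
\end{theorem}

Since $S_n^+$ contains a spanning star, it follows that short double brooms are the only large connected graphs with no compatible complete cyclic code. Some lower bound on $n$ is necessary, because the path on seven vertices has no such code (see~\cite{SacSch24}).

Several cases of Theorem~\ref{thm:main} are known. Bultena and Ruskey~\cite{BulRus96} showed that trees of diameter $4$ have cyclic codes and that trees of diameter $3$ do not. Wilmer and Ernst~\cite{WilErn02} found induced trees of arbitrarily large diameter, and showed that trees of diameter $3$ with no vertex of degree $2$ are not induced even by non-cyclic codes. There are also constructions for complete graphs~\cite{SupVan08}, hypercubes~\cite{DimDvoGreSkr09}, and some bipartite graphs~\cite{Sup17}.

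We shall use three elementary operations. The last two underlie the recursive constructions of~\cite{WilErn02,WilBla06,SacSch24}. A \emph{turn} $qaq$ is an $a$-edge that is preceded and followed by $q$-edges.
\begin{itemize}
\item \emph{Splicing.} Suppose two disjoint valid cycles have turns $qaq$ whose $a$-edges differ by $\bfe_p$, where $p$ is adjacent to $q$. Replacing these edges by two $p$-edges gives one valid cycle.
\item \emph{Reflection.} Suppose a valid cycle in $Q_B$ has a turn $qaq$, and $p\notin B$ is adjacent to $q$. Then the cycle can be spliced with its translate by $\bfe_p$.
\item \emph{Double reflection.} Suppose $\bfx:\tau$ is a valid path in $Q_B$ with first transition $q'$ and last transition $q$. Let $p,p'\notin B$ be distinct and adjacent to $q,q'$, respectively. Then $(\tau\,p\,\overleftarrow{\tau}\,p')^2$ is a valid cycle through four translates of the path. We apply this to a cycle at consecutive transitions $qaq'$ by first deleting the $a$-edge.
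\end{itemize}

\begin{example}\label{ex:five}
Let $G$ be the path $*,v,1,2,3$. The sequence $v121v12$ traces a Hamilton path of $Q_{\set{v,1,2}}$. Its double reflection is the complete cyclic code
\[
(v121v12\;3\;21v121v\;{*})^2 .
\]
This code contains the transitions $121$ and $123$, and its two $*$-edges differ by $\bfe_3$.
\end{example}

\section{Graphs that are not induced}
\label{sec:neg}

Consider a valid complete code for a short double broom, whose sets of leaves at the two ends are $A$ and $D$. A \emph{passage} is a subpath with transitions in the spine which, read in one of its two directions, is preceded by a transition in $D$ and followed by one in $A$.

\begin{lemma}\label{lem:passage}
Let $B$ be the spine. Every $B$-cube that contains a passage contains an end of the code.
\end{lemma}

\begin{IEEEproof}
Suppose not, so that every word of the cube realizes an edge of $G$. If $\abs{B}=2$, the passage covers three words of the square. The fourth word is joined to neither end of the passage, so it uses no spine position. This is impossible.

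Now let the spine be $0,1,2,3$, with $A$ attached to $0$. Each word of the cube either uses $0$, and is called \emph{low}, or uses $2$ or $3$, and is called \emph{high}. No word is both, and adding $\bfe_0$ preserves the type. Let the passage start at $\bfx$. Since it repeats no word, it begins with $3210$ or with $32123210$. We claim that the code also contains the translate by $\bfe_0$ of the part before this first $0$.

Put $\bfx'=\bfx+\bfe_0$. The word $\bfx+\bfe_2$ is joined to neither $\bfx$ nor $\bfx+\bfe_2+\bfe_3$, so it is low. The other three words of its $\set{2,3}$-cube are high, and the same pattern holds around $\bfx'$. Hence $\bfx'$ uses $3$ but not $2$, while $\bfx'+\bfe_2+\bfe_3$ uses $2$ but not $3$, and therefore uses $1$. Thus the code contains $\bfx':321$. Let $\bfy$ be the last word of this path.

If the passage begins with $32123210$, the whole $\set{2,3}$-cube of $\bfy$ is high. The path therefore continues from $\bfy$ with $2$, and then with $3$, as $2121$ would close a cycle. The remaining word $\bfy+\bfe_3$ is high and is not joined to $\bfy$, so it uses $2$ and $1$. This gives $\bfx':3212321$ and proves the claim.

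After its first $0$, the passage must therefore run backwards along the translate to $\bfx'$. This word uses $3$ but not $2$, so the next transition is in $D$, a contradiction.
\end{IEEEproof}

\begin{theorem}\label{thm:neg}
The ``only if'' statements of Theorem~\ref{thm:main} hold for every $n\geq4$.
\end{theorem}

\begin{IEEEproof}
A complete code for a short double broom contains a passage, so by Lemma~\ref{lem:passage} it is not cyclic.

Next let $\abs{A},\abs{D}\geq2$. A $B$-cube contains at most two passages. This is clear if $\abs{B}=2$. If $\abs{B}=4$, a passage has an odd number of words, at least five, so three passages in one cube would all be translates of $\bzero:3210$. Disjoint translates differ by $1010$, $0101$, $1001$, $1011$ or $1101$, and no two of these vectors sum to a third. A non-cyclic code thus has at most four passages. After deleting the spine transitions, we are left with at most three runs of transitions in $A$ and three runs in $D$. The former keep $\bfx[D]$ fixed and the latter keep $\bfx[A]$ fixed. As $\abs{Q_A},\abs{Q_D}\geq4$, some pair $(\bfx[A],\bfx[D])$ is never visited, a contradiction.

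Finally, let $S_n^+$ have center $v$ and added edge $pq$. Start at a word realizing $pq$ in a complete cyclic code, and follow the code in both directions up to the first words that use $v$. This gives a path $P$. Its interior words do not use $v$, so their translates by $\bfe_v$ do not either, and these translates realize $pq$. Hence the code contains $P+\bfe_v$, and it closes up within a $\set{v,p,q}$-cube, a contradiction.
\end{IEEEproof}

\section{Graphs with a long induced path}
\label{sec:long}

In this section we prove the following theorem.

\begin{theorem}\label{thm:long}
There is a constant $L$ such that every connected graph containing an induced path on $L$ vertices is induced by a complete cyclic Gray code.
\end{theorem}

We first describe the strategy. We partition a cube of constant dimension into translates of one valid cycle, called a tile. The tile can give up certain squares, which leaves room for long connections between other tiles to pass through. These connections reach the rest of $G$ and realize its edges. The resulting cycles are then joined along a spanning tree, as is common for Gray codes (e.g.,~\cite{GreMutNum18}). The optional squares are in the spirit of the absorbing method~\cite{RodRucSze06}. The tiling extends Ramras's partition of the hypercube into isometric paths~\cite{Ram92}. The general tiling theorem of Gruslys~\cite{Gru16} does not apply here, since its copies may permute the positions.

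\subsection{Switches and absorbers}

\begin{definition}
A \emph{switch} is a set of disjoint valid paths, two of them \emph{active}, with ends $\set{\bfx,\bfx'}$ and $\set{\bfy,\bfy'}$, together with an alternative set of disjoint valid paths. The alternative covers the same words and has the same end edges. It pairs $\bfx$ with $\bfy$ and $\bfx'$ with $\bfy'$, and pairs all other ends as before.

A \emph{network} is a set of disjoint valid paths and cycles, its \emph{pieces}, with pairwise disjoint switches formed from their subpaths. It is \emph{connected} if the pieces form a connected graph when each switch joins the pieces containing its active paths.
\end{definition}

\begin{lemma}\label{lem:merge}
Suppose a connected network consists of cycles that cover $Q_V$. Then there is a valid Hamilton cycle in which every word that is not interior to a path of a switch realizes the same pair as in the network.
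\end{lemma}

\begin{IEEEproof}
Choose switches that form a spanning tree on the pieces, and replace them by their alternatives one at a time. If we regard each path of a switch as a single edge, every replacement exchanges two edges on different cycles for two edges joining these cycles. Validity is preserved because end edges do not change.
\end{IEEEproof}

A \emph{$p$-hairpin} is a valid path whose first and last transitions are $p$; a single $p$-edge is allowed. In this subsection and the next, positions are integers, consecutive integers are adjacent, and $[i,j]$ denotes an interval of positions. The following construction will also be used in Section~\ref{sec:short}.

\begin{construction}\label{const:core}
In $Q_{[1,4]}$, let $\cC_0$ consist of the two paths
\begin{align*}
&1000,0000,0100,0110,0111,0101,0001,0011,0010;\\
&1010,1011,1001,1101,1111,1110,
\end{align*}
and let $\cC_1$ consist of the three paths
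\begin{align*}
&1000,0000,0100,0110,0111;\\
&1010,1011,1001,1101,0101,0001,0011,0010;\\
&1111,1110.
\end{align*}
In $Q_{[1,6]}$, define
\begin{align*}
P_1&\eqdef 1000\,00:12343234\,56,\\
P_2&\eqdef 0101\,10:1234\,5\,43234\,56,\\
P_3&\eqdef 0100\,11:1234\,5\,43234\,56,\\
P_4&\eqdef 1101\,01:12343234\,56,\\
P'_1&\eqdef 1000\,00:1234\,56,\\
P'_2&\eqdef 0101\,10:1234\,5\,4321234\,56,\\
P'_3&\eqdef 0100\,11:1234\,5\,43234\,56\,5456,\\
P_5&\eqdef 1000\,00:1234\,56\,5\,43234321.
\end{align*}
For $P=\bfx:\tau$, let $\widetilde{P}\eqdef\bfx:\tau\,7\,\overleftarrow{\tau}$.
\end{construction}

Both $\cC_0$ and $\cC_1$ are valid and cover all words except $1100$. The end $1000$ has a $1$-edge, and all other ends have $4$-edges. Let $\sigma$ be the square of words in $Q_{[1,7]}$ that begin with $01111$.

\begin{table}[t]
\caption{The words of $P_1,\dots,P_4$ with $\bfx[5,6]\neq00$}
\label{tab:words}
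\centering
\begin{tabular}{ccl}
\hline
$\bfx[5,6]$ & Path & First four entries\\
\hline\hline
10 & $P_1$ & 0010\\
 & $P_2$ & 0101, 1101, 1001, 1011, 1010, 1110\\
 & $P_3$ & 1111\\
 & $P_4$ & 0111\\
\hline
11 & $P_1$ & 0010\\
 & $P_2$ & 1110\\
 & $P_3$ & 0100, 1100, 1000, 1010, 1011, 1111\\
 & $P_4$ & 0111\\
\hline
01 & $P_3$ & 1011, 1010, 1000, 1100, 1110, 1111\\
 & $P_4$ & 1101, and the eight words starting with 0\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem:gadgets}
The following hold for Construction~\ref{const:core}.
\begin{enumerate}
\item The $1$-hairpins $\widetilde{P}'_1,\widetilde{P}'_2,\widetilde{P}'_3$ are disjoint. Replacing them by $\widetilde{P}_1,\widetilde{P}_2,\widetilde{P}_3$, respectively, preserves their end edges and removes exactly $\sigma$ from the set of covered words.
\item The $1$-hairpins $\widetilde{P}_1,\dots,\widetilde{P}_4$ form a switch whose active paths are $\widetilde{P}_1$ and $\widetilde{P}_4$.
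\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The parts of $P_1,\dots,P_4$ with $\bfx[5,6]=00$ form $\cC_0$. Their other words are listed in Table~\ref{tab:words}, which shows that they are disjoint paths. The parts of $P'_1,P'_2,P'_3$ with $\bfx[5,6]=00$ form $\cC_1$. Elsewhere, these paths visit once each the listed words of $P_1,P_2,P_3$ and the words $0111\,10$ and $0111\,11$. This proves the first claim.

The last two words mentioned are the last two words of $P_4$, and $P_5$ is $P'_1$ followed by the rest of $P_4$ in reverse. Hence $\widetilde{P}'_2,\widetilde{P}'_3,P_5,P_5+\bfe_7$ is the alternative required by the second claim.
\end{IEEEproof}

We call $\set{\widetilde{P}'_1,\widetilde{P}'_2,\widetilde{P}'_3}$ an \emph{absorber}, and we say that the replacement \emph{releases} its square.

\begin{construction}\label{const:terminal}
For $1\leq j\leq5$, let $\bfy_j\eqdef\bfe_9+\dots+\bfe_{8+j}$. A \emph{terminal} is the following family of $1$-hairpins in $Q_{[1,13]}$. Take the translates of the absorber by $\bfy_1,\dots,\bfy_5$. Assign the four values $p=10,11,12,13$ to the four words $\bfx\in\sigma$, and take the paths
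\[
\bfx:8,9,\dots,p,\dots,9,8,7,\dots,1 .
\]
Join these in pairs by the two $7$-edges of $\sigma$, obtaining two \emph{cuttable} hairpins.
\end{construction}

The four paths are disjoint: while position $8$ equals $1$ they differ on $[1,7]$, and afterwards they equal distinct vectors $\bfe_p$ on $[8,13]$. None of them ever equals $\bfy_j$ on $[8,13]$, so they avoid the absorbers.

A terminal has three states. It is \emph{closed} as constructed. It is \emph{vacant} if its last absorber releases the square $\sigma+\bfy_5$. It is \emph{open} if all five absorbers release their squares, the two $7$-edges of $\sigma$ are deleted, and the paths $\bfx:9,10,\dots,13$ are added for $\bfx\in\sigma$. The open state is valid and covers the same words as the closed one. In it, the four words of $\sigma+\bfy_5$ are ends with $13$-edges.

\subsection{Tiles}

Our next step is to string many terminals and switches along a single path.

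\begin{lemma}\label{lem:link}
Let each of $\cF_1,\dots,\cF_r$ be a family of disjoint $1$-hairpins in $Q_{[1,13]}$, and fix an order on the disjoint union of the families. For some $k$, there are distinct $\bfa_1,\dots,\bfa_r\in Q_{[-k,0]}$ and a valid path in $Q_{[-k,13]}$ that contains the hairpins of all the families $\cF_i+\bfa_i$ in this order. Its first transition is $-k$ and its last is $13$.
\end{lemma}

\begin{IEEEproof}
A $1$-hairpin has an odd number of edges, so we may orient each given one from its end of even weight to its end of odd weight. The hairpin with transitions $1,2,\dots,p,\dots,2,1$ changes only position $p$. Between consecutive given hairpins, insert an odd number of these simple hairpins so that each starts where the previous one ends. Add one more at the beginning, and one with $p=13$ at the end. In the resulting list, the given hairpins have even indices.

Give distinct labels in $\Z_2^b$ to the $r$ families and to the inserted hairpins, and let $k=8b$. Reading from $0$ downwards, split $[-k+1,0]$ into $2b$ blocks of four positions. The \emph{address} of a hairpin is the word of $Q_{[-k,0]}$ that spells its label twice, with $0$ written as the block $0000$ and $1$ as $0101$, and whose entry $-k$ is the parity of its index. Translate each hairpin by its address. The hairpins are now disjoint.

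We connect consecutive hairpins by \emph{bridges} with transitions in $[-k,0]$. Let their addresses be $\bfa$ and $\bfb$, named so that $\bfa[-k]=0$. Starting from $\bfa$, cross each block $i,\dots,i-3$ by
\[
i,\,i-1,\,i-2,\,i-3,
\]
followed by $i-2,i-1,i-2,i-3$ if $\bfa$ and $\bfb$ differ in this block. The block then holds the complement of its value in $\bfb$. After the last block, continue with $-k,-k+1,\dots,0$, which leads to $\bfb$.

Every interior word $\bfx$ of a bridge has $\bfx[0]=1$, so it lies on none of the listed hairpins. The block being crossed at $\bfx$ is the last block whose first entry is $1$, and $\bfx[-k]$ gives the direction of travel. No word repeats within one crossing, so a bridge is a valid path.

Moreover, $\bfx$ determines an end of its bridge. If the current block is among the last $b$, then the first $b$ blocks show the complemented label of $\bfb$. Otherwise, the last $b$ blocks show the label of $\bfa$ or of $\bfb$, according to $\bfx[-k]$. The entries in $[1,13]$ are constant along a bridge. Different bridges have no common end, so they are disjoint. Finally, discard everything before the first transition $-k$ and after the last transition $13$.
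\end{IEEEproof}

Fix $M\eqdef\binom{64}{2}+2$.

\begin{lemma}\label{lem:tile}
There are a path of positions $H$ and a set $T\subseteq Q_H$ with the following properties.
\begin{enumerate}
\item $Q_H$ is partitioned into translates of $T$, called \emph{tiles}.
\item $T$ contains $2(M+1)$ disjoint squares, called \emph{ports}. Each end of $H$ is assigned $M+1$ of them, numbered $0,\dots,M$.
\item Declare each port closed, open or vacant in any way. Then $T$ minus the vacant ports is covered by a connected network whose path ends are exactly the words of the open ports. The end edges at a port flip the end of $H$ to which it is assigned.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Apply Lemma~\ref{lem:link} to $M+1$ terminals and $2(M+1)$ switches. Choose the order so that each cuttable hairpin lies immediately between the two active paths of its own switch. Let $W$ be the resulting path, with $\abs{W}$ words on $h$ positions.

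Place from left to right a mirror image of these $h$ positions, then $f\eqdef2^{h+1}-2\abs{W}+1$ new positions, and then the $h$ positions themselves. Let $W'$ traverse the mirror image of $W$ backwards, flip the new positions from $0$ to $1$ in order, and then traverse $W$. This valid path has $2^{h+1}$ words. It starts with the leftmost transition and ends with the rightmost one.

We define a linear map $\varphi$ to $\Z_2^{h+1}$ that is bijective on $W'$. On each of the two groups of $h$ positions, let $\varphi$ be an isomorphism onto a fixed subspace $E$ of dimension $h$. The mirror image of $W$ then maps injectively into $E$. Each new position is flipped once, so we may prescribe $\varphi$ freely on the $f$ words that follow these flips. Send the last of them outside $E$, so that the copy of $W$ maps injectively into the complement of $E$. Send the other $f-1$ words to the $f-1$ unused values. The translates of $W'$ by $\ker\varphi$ now partition the cube.

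Add a position $l$ on the left and a position $r$ on the right to obtain $H$. Let $T$ be the set of words on the double reflection of $W'$ in $l$ and $r$. The first property follows.

For each terminal of $W$, consider its two copies with $\bfx[l]=0$. The square $\sigma+\bfy_5$ of the copy with $\bfx[r]=1$ is a port assigned to $r$. To make the port vacant, make this copy vacant. To open the port, also open the copy with $\bfx[r]=0$, and extend its four ends by $r$-edges. The ports assigned to $l$ are obtained symmetrically from the mirror image.

Releasing squares keeps the cycle in one piece. Opening ports cuts it only within cuttable hairpins, and the pieces on the two sides of each cut are joined by the switch of that hairpin. The network is therefore connected.
\end{IEEEproof}

\subsection{Connecting the tiles}

The next lemma shows that a constant number of ports suffices for any graph.

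\begin{lemma}\label{lem:wires}
Let $R$ be a set of vertices inducing a connected subgraph of $G$, and let $\rho\in R$. There are $M$ families, each consisting of disjoint $\rho$-hairpins in $Q_R$, that together realize every edge inside $R$. Furthermore, the pairs of ends of these hairpins form a connected graph on $Q_R$.
\end{lemma}

\begin{IEEEproof}
Take a spanning tree of $R$ rooted at $\rho$, and order its vertices as $p_1=\rho,p_2,\dots$ with parents before children. For an edge $e=p_ip_j$ of $G$ with $i<j$, let $P_e$ be the hairpin that starts at $\bzero$, flips the positions on the tree path from $\rho$ to $p_i$, flips $p_j$, and retraces the tree path. We shall choose a vector $\bft_e$ supported on positions before $p_j$. We then use the disjoint hairpins $P_e+\bft_e+\bfz$, for all $\bfz$ supported on positions after $p_j$. We also use all the $\rho$-edges.

Every edge inside $R$ is realized. By induction on $j$, the pairs of ends connect each $\set{p_1,\dots,p_j}$-cube, since some hairpin joins its two halves.

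The $\rho$-edges form one family. Each edge with $j\leq64$ gets a family of its own, with $\bft_e=\bzero$. We now fit all other hairpins into one family. For $k\geq6$, say that $e$ has \emph{scale} $k$ if $2^k<j\leq2^{k+1}$, and let
\[
D_k\eqdef\set{p_i:2^{k-1}<i\leq2^k}.
\]
Let $Y_k$ consist of $\bzero$ and the restrictions to $D_k$ of the indicator vectors of tree paths from $\rho$. Such a restriction is determined by the last vertex of the path in $D_k$, so $\abs{Y_k}\leq2^k$.

There are fewer than $2^{2k+1}$ edges of scale $k$, and
\[
2^{2k+1}\abs{Y_k}^2\leq2^{4k+1}<2^{2^{k-1}}=\abs{Q_{D_k}}.
\]
We may therefore choose their vectors $\bft_e\in Q_{D_k}$ greedily so that the sets $Y_k+\bft_e$ are disjoint from each other and from $Y_k$. When restricted to $D_k$, the hairpins of such an edge $e$ lie in $Y_k+\bft_e$, while those of all larger scales lie in $Y_k$. Hence all these hairpins are disjoint.
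\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:long}]
Let $L=2\abs{H}+2$. Write the induced path as $H_1,m,H_2,s$, where $H_1,H_2$ are copies of $H$, and $m,s$ are vertices. Define
\begin{align*}
R_1&\eqdef\text{the component of $m$ in $G-H_1-s$},\\
R_2&\eqdef\text{the component of $m$ in $G-H_2-s$},\\
R_3&\eqdef\text{the component of $s$ in $G-H_1-H_2$}.
\end{align*}
Then $H_2\subseteq R_1$ and $H_1\subseteq R_2$. A component of $G-H_1-H_2-s$ lies in $R_1$, $R_2$ or $R_3$ whenever it has a neighbor in $H_2$, $H_1$ or $\set{s}$, respectively. As the path is induced, it follows that the sets $R_i$ cover $V$, and that every edge lies inside one of them, except for the edge from $H_2$ to $s$.

\emph{Placing the tiles.} Partition $Q_{H_i}$ as in Lemma~\ref{lem:tile}. Let $X_i\subseteq Q_{H_i}$ be the union, over all tiles, of port $0$ at the end next to $m$. We call this the \emph{special} port of a tile. Use the first partition in every $H_1$-cube with $\bfx[s]=0$; these are the tiles of type 1. Use the second in every $H_2$-cube with $\bfx[s]=1$ or $\bfx[H_1]\in X_1$; these are the tiles of type 2.

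The special port of a type-1 tile is open if $\bfx[m]=0$ and $\bfx[H_2]\in X_2$, and vacant otherwise. The special port of a type-2 tile is closed if $\bfx[s]=1$. If $\bfx[s]=0$, it is open when $\bfx[m]=1$ and vacant when $\bfx[m]=0$. Every word of $Q_V$ is now covered exactly once. The words of the open ports are those with
\[
\bfx[s]=0,\qquad\bfx[H_1]\in X_1,\qquad\bfx[H_2]\in X_2,
\]
and we match them by $m$-edges.

\emph{Wiring.} Consider a set of tiles consisting of all translates of one tile by $Q_R$. Here $R$ is connected and disjoint from the positions of the tile, and $\rho\in R$ is adjacent to an end of these positions. We \emph{wire} this set using Lemma~\ref{lem:wires} and the ports $1,\dots,M$ at that end. For each hairpin in family $i$, open port $i$ in the two tiles indexed by its ends, and make port $i$ vacant in the tiles indexed by its interior words. Then add the four translates of the hairpin that run through these ports. They cover exactly the vacated words, and they join the open ports validly.

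We apply this to all the sets of each of three kinds:
\begin{enumerate}
\item type-1 tiles, with $(R,\rho)=(R_1,m)$;
\item type-2 tiles with $\bfx[s]=1$, with $(R,\rho)=(R_2,m)$;
\item type-2 tiles with $\bfx[H_1]\in X_1$, with $(R,\rho)=(R_3,s)$.
\end{enumerate}
Each of these collections is invariant under the corresponding $Q_R$. The last two use ports at opposite ends of $H_2$, so no port is used twice. Leave all other ports closed. We obtain a network of cycles covering $Q_V$, in which every edge of $G$ is realized by a word of an added hairpin. No such word is interior to a path of a switch. By Lemma~\ref{lem:merge}, it remains to prove that the network is connected.

\emph{Connectivity.} The pieces of any one tile lie in a single component, and every cycle contains a piece of a tile. For a word $\bfx$, let $\kappa_1(\bfx)$ be the component of the type-1 tile that contains $\bfx$ after position $s$ is set to $0$. Define $\kappa_2(\bfx)$ in the same way, with type 2 and position $s$ set to $1$. Here a tile includes its vacant ports. By the third wiring, every component is a value of $\kappa_1$ or $\kappa_2$.

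By the first two wirings, $\kappa_1$ does not depend on $\bfx[R_1]$, and $\kappa_2$ does not depend on $\bfx[R_2]$. In evaluating $\kappa_2$ we may thus assume $\bfx[H_1]\in X_1$, so by the third wiring $\kappa_2$ does not depend on $\bfx[R_3]$ either.

Given $\bfx$, move $\bfx[H_1]$ and then $\bfx[H_2]$ into the special ports of their own tiles. This changes neither $\kappa_1$ nor $\kappa_2$. The added $m$-edges and the third wiring then give $\kappa_1(\bfx)=\kappa_2(\bfx)$, because $m\in R_1\cap R_2$. Hence $\kappa_1=\kappa_2$ depends on no position, and the network is connected.
\end{IEEEproof}

\section{Graphs with no long induced path}
\label{sec:short}

Unless stated otherwise, in this section $G$ is connected and has no induced path on $L$ vertices, and $n$ is sufficiently large. The diameter of $G$ is at most $L-2$, so some vertex $v$ has degree at least $n^{1/L}$. We fix $v$ and put $t\eqdef\lceil3\log_2n\rceil$, which is much smaller than this degree.

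\subsection{Layouts}

We first use $t$ neighbors of $v$ to combine polynomially many cycles into one.

\begin{lemma}\label{lem:join}
Let $N$ be a set of $t$ neighbors of $v$, let $v\in U\subseteq V\setminus N$, and let $C$ be a valid cycle in $Q_U$. For $1\leq i\leq r\leq2^{L+1}n^2$, let $C_i$ be a valid cycle in $Q_{U\cup I_i}$, where $I_i\subseteq N$ and $\abs{I_i}\leq L+1$. Suppose that $C_i$ has a turn $v\ell_iv$, and that $C$ has at least $t$ turns $v\ell_iv$.

Then there are disjoint $I_i$-cubes $Z_i\subseteq Q_N$ such that a translate of $C_i$ in each $Q_U+Z_i$, and a translate of $C$ in each remaining $U$-cube of $Q_{U\cup N}$, can be spliced into one valid cycle. Only turns of the stated kinds are spliced, and only one in each $C_i$.
\end{lemma}

\begin{IEEEproof}
Since $4^{L+1}t^2r<2^t$, we can choose the $Z_i$ greedily at mutual distance at least $3$. The words at distance $1$ or $2$ from $Z_i$ form a connected set that meets no $Z_j$. The complement of $\bigcup Z_i$ in $Q_N$ is therefore connected. Take a spanning tree of it, and attach each $Z_i$ as a leaf, through the word of $Z_i$ over which the turn of $C_i$ lies. The resulting tree has maximum degree at most $t$.

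Root the tree outside $\bigcup Z_i$, and place the cycles starting from the root. Translate each cycle by a vector of $Q_U$ so that one of its turns is aligned with an unused turn of its parent, and splice there. Between two copies of $C$, use turns $v\ell_1v$.
\end{IEEEproof}

\begin{definition}
Add to $G$ an auxiliary position $*$, adjacent only to $v$. Let $J\subseteq V\setminus\set{v}$ with $\abs{J}\leq L+1$. A \emph{layout} on $J$ is a partition of $Q_{J\cup\set{v,*}}$ into valid cycles, each containing a $*$-edge. If $\bfx$ and $\bfy$ use $*$ and lie on the same cycle, then $\bfx[J]+\bfy[J]$ is a \emph{difference} of the layout. A vertex $p$ is \emph{reached} if $\bfe_p$ is a sum of differences of layouts.
\end{definition}

\begin{lemma}\label{lem:router}
If every vertex other than $v$ is reached, then there is a valid complete cyclic code that realizes every edge of $G$ realized in some layout.
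\end{lemma}

\begin{IEEEproof}
Choose at most $n^2$ layouts that realize all these edges and whose differences span $Q_{V\setminus\set{v}}$. Include with each layout on $J$ all its translates by $Q_J$. Let the resulting layouts be on $J_1,\dots,J_r$.

Take disjoint sets $N,N'$ of $t$ neighbors of $v$ each. Put $U=N'\cup\set{v}$ and $R=V\setminus(U\cup N)$, and fix $\ell\in N'$. Let $C$ be the standard reflected Gray code on $Q_U$ whose most frequently flipped positions are $v$ and then $\ell$. It is valid and has $2^{t-1}$ turns $v\ell v$.

For each $i$, let $I_i=J_i\cap N$, and choose distinct $a,b,b'\in N'\setminus(J_i\cup\set{\ell})$. With positions ordered as $v,a,b,b'$, consider the cycle
\[
0010:a\,v\,b'\,v\,b\,v\,a\,v\,b\,v\,b'\,v .
\]
It covers the twelve words with $\bfx[b,b']\neq00$. Reflect it successively in all other positions of $N'\cup I_i$, with $\ell$ last, never at a turn $vav$. The result $C_i$ covers the words of $Q_{U\cup I_i}$ with $\bfx[b,b']\neq00$, and has a turn $v\ell v$. It contains all $a$-edges with $\bfx[v,b,b']\in\set{010,101}$. Thus every $a$-edge of the uncovered cube has its own \emph{partner} turn on $C_i$, which is its translate by $\bfe_b$ or $\bfe_{b'}$.

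Lemma~\ref{lem:join} gives a cycle $C^\circ$ that covers $Q_{U\cup N}$ except for one translate $Y_i$ of each uncovered cube, and that retains all the partners. Take the cycles $C^\circ+\bfy$ for all $\bfy\in Q_R$. Fill each cube $Y_i+Q_R$ with parallel copies of layout $i$, with its position $a$ in the role of $*$. This partitions $Q_V$ into valid cycles.

Each $a$-edge of a layout can be spliced with its partner, and these splices use distinct edges. Every cycle of a layout has such an edge. Since all translates of the layouts are present, the available splices link $C^\circ+\bfy$ to $C^\circ+\bfy+\bfz[R]$ for every $\bfy\in Q_R$ and every difference $\bfz$ of a chosen layout. They therefore connect all the cycles. Splicing along a spanning tree gives a Hamilton cycle. Within the layouts, only words that use $*$ are affected.
\end{IEEEproof}

Most of our layouts come from the following lemma. The \emph{end graph} of two families of paths is the multigraph with one edge for each path, joining its two ends.

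\begin{lemma}\label{lem:layers}
Let $J\subseteq V\setminus\set{v}$ with $\abs{J}\leq L+1$. Let each of $\cP_0,\cP_1$ be a family of disjoint valid paths in $Q_J$ whose first and last transitions are neighbors of $v$. Suppose the families have the same set of interior words, and their end graph has no cycle. Then there is a layout on $J$ containing translates of all these paths. The sum of the two extremities of any component of the end graph is a difference of this layout.
\end{lemma}

\begin{IEEEproof}
Place $\cP_i$ in both $J$-cubes with $\bfx[v]=i$. Add all $v$-edges over the words of $Q_J$ that are not interior. The set of words that now have degree $1$ is invariant under $\bfe_*$, and we match them by $*$-edges. This gives a partition into valid cycles. Between its $*$-edges, a cycle alternately follows paths of $\cP_0$ and $\cP_1$. A cycle with no $*$-edge would thus give a cycle in the end graph. Each component of the end graph is a path, and it gives a cycle with $*$-edges over its two extremities.
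\end{IEEEproof}

\begin{construction}\label{const:layouts}
Let $v,1,2,\dots,k$ denote a path in $G$ with $k<L$, not necessarily induced. We use the following layouts.
\begin{enumerate}
\item[(L1)] For $k=1$, the cycle $(v\,{*}\,v\,1)^2$. It has difference $\bfe_1$.
\item[(L2)] For $k=3$, the cycle of Example~\ref{ex:five}. It has difference $\bfe_3$.
\item[(L3)] Let $k\geq2$, and let $ab$ be an edge disjoint from the path, with $a$ adjacent to $v$. Put $W=\bzero:1,\dots,k,\dots,1$ and $W'=\bzero:aba$. Let $\cP_0$ be the translates of $W$ by the interior words of $W'$, and $\cP_1$ the translates of $W'$ by the interior words of $W$. The families have the same interior and no common end. We get a layout that realizes the last edge of the path and has difference $\bfe_k$.
\end{enumerate}
In the remaining cases we give two families on the positions $2,3,\dots$ that cover the same words and have $2$-edges at all ends. We extend every path by a $1$-edge at both ends, and apply Lemma~\ref{lem:layers}.
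\begin{enumerate}
\item[(L4)] Let $k=3$, and let $3'$ be a neighbor of $2$ outside the path. On $2,3,3'$, take $000:2\,3\,2\,3'\,2$ and $100:2\,3\,2\,3'\,2$. They have no common end, and give the difference $\bfe_2+\bfe_3+\bfe_{3'}$.
\item[(L5)] Let $k=4$, with $2$ adjacent to $4$. Take $101:242342$ and $000:234232$. The end graph is the path $011,101,000$. The edge $34$ is realized.
\item[(L6)] Let $k=5$. Take the Hamilton path $0000:2343234\,5\,4323432$ and the family of all $2$-edges. The end graph consists of the path $1000,0000,0001,1001$ and six $2$-edges. The differences include $\bfe_5$ and $\bfe_2$.
\item[(L7)] Let $k=5$. Take the family consisting of $0000:234\,5\,4323432$ and $0010:2$, and its translate by $\bfe_4$. Both cover all words but $0100$ and $0110$. The end graph consists of the paths $1000,0000,1011$ and $1010,0010,1001$, giving the difference $\bfe_4+\bfe_5$.
\item[(L8)] Let $k\geq6$. Rename the positions $1,2,3,4$ of $\cC_0$ and $\cC_1$ as $5,4,3,2$, and write words as in Construction~\ref{const:core}. Take $\cC_i$ together with $\cC_i+\bfe_k$, and join the two copies of $1000$ by the transitions $6,\dots,k,\dots,6$. With primes marking the second copy, the end graph consists of the edge $0111,0111'$ and the path $1111$, $1110$, $1010$, $0010$, $0010'$, $1010'$, $1110'$, $1111'$. This gives the difference $\bfe_k$.
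\end{enumerate}
\end{construction}

We can also enlarge a layout by taking two or four parallel copies, and applying a reflection or a double reflection to one cycle at an edge other than a $*$-edge. The one or two new vertices are then reached.

\subsection{Trees}

\begin{theorem}\label{thm:trees}
Every sufficiently large tree that is not a short double broom is induced by a complete cyclic Gray code.
\end{theorem}

\begin{IEEEproof}
By Theorem~\ref{thm:long}, we may assume the setting of this section. Root the tree at $v$. By Lemma~\ref{lem:router}, we may also assume that some vertex $p\neq v$ is not reached. By (L1), (L2), (L6) and (L8), its depth is $2$ or $4$. By (L3), $v$ has only one child that is not a leaf, and we call it $1$. Some vertex has depth $3$, since otherwise the tree is a short double broom.

Suppose $p$ has depth $2$. If $1$ had a non-leaf child other than $p$, we could apply (L2) to a path through this child, and reach $p$ by a reflection at the turn $121$. So $p$ is the only non-leaf child of $1$. By (L4) and (L2), $p$ has only one child, and by (L6), no vertex has depth $5$.

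Suppose instead that $p$ ends the path $v,1,2,3,p$. If $1$ had another child, a double reflection of (L2) at $123$ would reach $p$. If $2$ had another non-leaf child $3'$, a double reflection of (L4) at $3\,2\,3'$ would reach $p$. If $p$ had a child, (L6) and (L7) would reach $p$. If another child of $3$ had a child, a reflection of (L6) at the turn $343$ would reach $p$.

In both cases the non-leaves form a path on three or four vertices. If there are four, one of the middle two has degree $2$. The other one then has a leaf, since the tree is not a short double broom.

We treat these trees directly. In a valid cycle, every flip of a leaf is a turn. Reflection thus allows us to add a leaf to any vertex that already has one. If there are three non-leaves, we start from Example~\ref{ex:five}, reflected at $121$ if the middle one has a leaf. If there are four, we start from the double reflection of Example~\ref{ex:five} at $123$. Its tree is the path $v,1,2,3$ with one leaf at each of $v$, $1$ and $3$. Up to isomorphism, adding leaves gives the required tree.
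\end{IEEEproof}

\subsection{General graphs}

We single out two kinds of graphs that are not trees. A graph has \emph{type I} if $v$ and some neighbor $w$ of $v$ meet all its edges. It has \emph{type II} if it consists of a path $v,p,q$, a triangle $q,w,d$, and leaves attached to $v$. By \emph{twins} we mean vertices with the same set of neighbors.

\begin{lemma}\label{lem:exchange}
Let $G'$ be a connected graph containing $v$ that is not a tree and has neither type. Let $S$ be a set of at least six twins adjacent to $v$. Then every edge $e$ of $G'$ lies in a spanning tree that is not a short double broom, and in which all but at most three vertices of $S$ are leaves attached to $v$.
\end{lemma}

\begin{table}[t]
\caption{Exchanges in the proof of Lemma~\ref{lem:exchange}}
\label{tab:exchange}
\centering
\begin{tabular}{lll}
\hline
Spine & Added edge $f$ & Two choices of $g$\\
\hline\hline
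either & $aa'$ & $va$, $va'$\\
 & $dd'$ & $wd$, $wd'$\\
\hline
$v,w$ & $ad$, $\abs{D}\geq2$ & $va$, $wd$\\
 & $ad$, $\abs{D}=1$ & $va$, $vw$\\
\hline
$v,p,q,w$ & $ap$, $aq$ or $ad$ & $va$, $vp$\\
 & $aw$ or $vq$ & $vp$, $pq$\\
 & $vw$ & $vp$, $qw$\\
 & $vd$ or $pw$ & $pq$, $qw$\\
 & $pd$ & $wd$, $qw$\\
 & $qd$, $\abs{D}\geq2$ & $wd$, $qw$\\
\hline
\end{tabular}
\end{table}

\begin{IEEEproof}
Twins are not adjacent, so $e$ meets at most one vertex of $S$. Deleting all but one of the twins leaves a connected graph. Hence some spanning tree $F$ contains $e$ and has all but at most one vertex of $S$ as leaves at $v$.

Suppose $F$ is a short double broom. Its spine is $v,w$ or $v,p,q,w$, with leaves $a,a',\ldots$ at $v$ and a set $D=\set{d,d',\ldots}$ of leaves at $w$. Table~\ref{tab:exchange} lists the possible edges $f$ of $G'$ outside $F$. The only omissions are $aw$ and $vd$ for the shorter spine, and $qd$ with $\abs{D}=1$ for the longer one. If only omitted edges occurred, $G'$ would have type I or II. So some listed edge $f$ occurs.

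For either listed edge $g$, the graph $F+f-g$ is a tree. By inspection, it has diameter $4$ or $6$, or it has diameter $5$ and a leaf at one of its two central vertices. It is therefore not a short double broom. Choose $g\neq e$. The exchange affects at most two of the leaves at $v$.
\end{IEEEproof}

\begin{theorem}\label{thm:short}
If $G$ is neither a tree nor $S_n^+$, then it is induced by a complete cyclic Gray code.
\end{theorem}

\begin{IEEEproof}
By (L1), all neighbors of $v$ are reached, and all edges at $v$ are realized in layouts. We begin with three cases in which Lemma~\ref{lem:router} gives the result.

If $G$ has type I, then $v$ and $w$ have a common neighbor $p$. As $G\neq S_n^+$, the vertex $w$ has a neighbor $d\notin\set{v,p}$. For every such $d$, (L2) on $v,p,w,d$ reaches $d$ and realizes $pw$ and $wd$. This accounts for all vertices and edges.

If $G$ has type II, then (L2) reaches $w$ and $d$ and realizes $pq$, $qw$ and $qd$. Next, (L4) reaches $q$, and (L5) realizes $wd$.

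Call an edge of $G-v$ \emph{rooted} if it contains a neighbor of $v$, and suppose there are $L$ disjoint rooted edges. Let $pq$ be an edge of $G-v$, with $p$ no farther from $v$ than $q$. A shortest path from $v$ to $p$, followed by $q$, has fewer than $L$ vertices besides $v$. It thus misses a rooted edge, and (L3) realizes $pq$ and reaches $q$. Again all vertices and edges are accounted for.

In the remaining case, a maximal set of disjoint rooted edges covers a set $X$ of fewer than $2L$ vertices. Each neighbor of $v$ outside $X$ has all its neighbors in $X\cup\set{v}$. Since $n$ is large, $v$ has a set $S$ of $2t$ twin neighbors. Let $N$ consist of $t$ of them, and put $U=V\setminus N$.

Adding twins of the vertices of $S\setminus N$ preserves being a tree, and preserves each of the two types. So Lemma~\ref{lem:exchange} applies to the subgraph induced by any set containing $U$. Together with Theorem~\ref{thm:trees}, it gives a valid Hamilton cycle $C$ of $Q_U$ in which $t-3$ twins are flipped only in turns at $v$. Any $t-4$ of them are flipped at least $2^{t-4}$ times in total. Hence two of them, $\ell$ and $\ell'$, each give at least $2^{t-4}/t\geq t$ turns.

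For each edge $e$ of $G$, let $I_e=e\cap N$, and choose $\ell_e\in\set{\ell,\ell'}$ outside $e$. In the same way we obtain a valid Hamilton cycle $C_e$ of $Q_{U\cup I_e}$ that realizes $e$. After interchanging two twins outside $e$ if necessary, $C_e$ has a turn $v\ell_ev$. Lemma~\ref{lem:join} combines these cycles into a valid Hamilton cycle of $Q_V$. The two affected words of $C_e$ realize $v\ell_e\neq e$, so every edge of $G$ remains realized.
\end{IEEEproof}

We can now prove the main theorem.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Necessity is Theorem~\ref{thm:neg}. Sufficiency in the cyclic case follows from Theorems~\ref{thm:long}, \ref{thm:trees} and~\ref{thm:short}.

Suppose $G$ is induced by a complete cyclic code. Fewer than $n^2$ words realize a pair that is realized at most twice. Deleting an edge of the cycle that meets none of these words gives a non-cyclic code inducing $G$.

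Next, let $G$ be a short double broom with a single leaf $d$ at an end $w$ of its spine. The tree $G-d$ has diameter $2$ or $4$, so it has a complete cyclic code. Cut this code into a Hamilton path whose transition sequence $\tau$ ends with $w$. Then $\tau\,d\,\overleftarrow{\tau}$ is a non-cyclic code inducing $G$.

Finally, let $G=S_n^+$, with center $v$ and added edge $pq$. Visit the $\set{v,p,q}$-cubes in the order of a Gray code on the other positions. Traverse each of them by $vpvqvpv$, except for the last, which is traversed by $vpqpvpq$. This code induces $G$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

We determined the graphs induced by complete binary Gray codes, both cyclic and non-cyclic, for all sufficiently large lengths. Apart from disconnectedness, every obstruction comes from an argument in a cube of dimension at most four.

Several questions remain. The first is to settle the lengths below $n_0$. The length of $H$ is exponential in the number of positions used in Lemma~\ref{lem:link}, and our $n_0$ is at least exponential in that length. We expect the true threshold to be far smaller.

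The second concerns algorithms. The codes of~\cite{SacSch24} have linear-time encoders and decoders, whereas we choose spanning trees on exponentially many cycles. Can every graph allowed by Theorem~\ref{thm:main} be induced by a code that is encoded and decoded in polynomial time?

Finally, one may record the order of consecutive transitions and ask which directed graphs are induced~\cite{BulRus96,WilErn02}. Our switches and hairpins traverse edges in both directions, so this problem appears to need different gadgets.

\end{document}
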